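\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\def\div{\mathop{\rm div}\nolimits}
\def\curl{\mathop{\rm curl}\nolimits}

\title[Euler solutions with logarithmically divergent vorticity]{Energy conservation for bounded Euler solutions with logarithmically divergent vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a bounded weak solution to the incompressible Euler equations in dimension two or three conserves energy locally if the $L^1$ norm of its vorticity, mollified at scale $\ell$, is $O(|\log\ell|^\alpha)$ for some $\alpha<1$. This class reaches beyond the Onsager critical space, and for $\alpha=1$ the energy flux need not vanish. For Navier--Stokes flows with uniformly bounded velocity, anomalous dissipation forces the total vorticity to grow at least like $(\log \mathrm{Re})^{1-o(1)}$. The proof controls the flux by a square function, which is estimated through the Menger curvature of the cross sections of the vortex lines. A different argument gives a logarithmic criterion for longitudinal increments in every dimension.
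\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be open. We consider weak solutions to the incompressible Euler equations
\begin{equation}\label{E}\tag{E}
\begin{cases}\partial_t u+\div(u\otimes u)+\nabla p=f\\ \div u=0\end{cases}\qquad\text{in }\Omega\times(0,T),
\end{equation}
always with $u\in L^\infty_{x,t}$ and $p,f\in L^1_{x,t}$. The Duchon--Robert distribution $\D$ \cite{DR} is defined by
\[
\partial_t\frac{|u|^2}{2}+\div\Big(u\Big(\frac{|u|^2}{2}+p\Big)\Big)=-\D+f\cdot u .
\]
De Rosa and Inversi \cite{DI} proved that $\D\equiv0$ if $u\in L^1_tBV_x$. Inversi \cite{Inv} extended this to $L^1_tBD_x$. He also treated solutions whose vorticity $\omega=\curl u$ is a measure, provided that $u$ has a blow up at $|\omega|$-almost every point. These arguments give no rate, and they give no information once the derivatives have infinite mass.

We ask how much vorticity a bounded flow needs in order to dissipate. The answer is that its mass must diverge essentially like the number of dyadic scales in the cascade. Fix $\rho\in C_c^\infty(B_1)$, nonnegative and with unit mass, and let $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$.

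\begin{theorem}\label{t:main}
Let $d\in\{2,3\}$ and let $u\in L^\infty_{x,t}$ be a weak solution to \eqref{E} with $p,f\in L^1_{x,t}$. Assume that for every compact set $K\subset\Omega\times(0,T)$
\begin{equation}\label{eq:hyp}
\|\omega*\rho_\ell\|_{L^1(K)}=o\left(\frac{|\log\ell|}{(\log|\log\ell|)^5}\right)\qquad\text{as }\ell\to0 .
\end{equation}
Then $\D\equiv0$.
\end{theorem}

In particular, any growth $|\log\ell|^\alpha$ with $\alpha<1$ is allowed, with no assumption on signs, directions or blow ups. The theorem follows from an inequality which does not involve the equation. Let $P_s$ be the heat semigroup on $\T^3=\R^3/\mathbb Z^3$. The energy flux of a smooth divergence-free field through the scale $\ell$, localized by a function $\varphi$, is
\[
\Pi_\ell[u;\varphi]:=\int_{\T^3}\varphi\,(\omega\times u)\cdot P_{\ell^2}u\,dx .
\]

\begin{theorem}\label{t:flux}
There is an absolute constant $C$ such that, for every smooth divergence-free field $u$ on $\T^3$, every $\varphi\in C^1(\T^3)$ and every $\eps\le e^{-10}$,
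\[
\int_\eps^1\big|\Pi_\ell[u;\varphi]\big|\,\frac{d\ell}{\ell}\le C\,(\log|\log\eps|)^5\,\|\varphi\|_{C^1}\|u\|_{L^\infty}^2\|\omega\|_{L^1}.
\]
\end{theorem}

H\"older's inequality gives the same bound with the factor $|\log\eps|$. The gain carries over to positive viscosity.

\begin{theorem}\label{t:NS}
Let $u$ be a smooth solution on $\T^3\times[0,T]$ to the Navier--Stokes equations with viscosity $\nu$, force $f$ and initial vorticity $\omega_0$. If $|u|\le M$ and $\mathrm{Re}:=M/\nu\ge e^{10}$, then
\[
\nu\int_0^T\|\omega\|_{L^2}^2\,dt\le\frac{C}{\log\mathrm{Re}}\left[\Big(M^2(\log\log\mathrm{Re})^5+\|f\|_{L^\infty}\Big)\int_0^T\|\omega\|_{L^1}\,dt+M\|\omega_0\|_{L^1}\right].
\]
\end{theorem}

Next we turn to the symmetric gradient. Set $\delta_hu=u(\cdot+h)-u$ and $\delta^\parallel_hu=\frac{h}{|h|}\cdot\delta_hu$. Fields in $BD$ are characterized by $\|\delta_h^\parallel u\|_{L^1}=O(|h|)$. Here a full logarithm can be afforded.

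\begin{theorem}\label{t:strain}
Let $d\ge2$ and let $u\in L^\infty_{x,t}$ be a weak solution to \eqref{E} with $p,f\in L^1_{x,t}$. Assume that for every compact set $K\subset\Omega\times(0,T)$
\[
\liminf_{\ell\to0}\frac{1}{\ell|\log\ell|}\fint_{B_\ell}\|\delta^\parallel_hu\|_{L^1(K)}\,dh=0 .
\]
Then $\D\equiv0$.
\end{theorem}

The first power of the logarithm is the threshold for the energy flux. In Proposition \ref{p:example} we give a bounded divergence-free field with $\|\delta_hu\|_{L^1_{x,t}}\lesssim|h||\log|h||$, hence $\|\omega*\rho_\ell\|_{L^1_{x,t}}\lesssim|\log\ell|$, whose flux has a nonzero limit. The same construction yields dissipative solutions to \eqref{E} with integrable force for every power larger than $2$. We do not construct such solutions for powers in $[1,2]$, and we do not claim that the iterated logarithms are needed.

\subsection{Plan of the paper}
Section \ref{s:background} discusses earlier work and the ideas of the proofs. Section \ref{s:tools} collects notation and three lemmas. The theorems are proved in Section \ref{s:proofs}.

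\section{Background and heuristics}\label{s:background}

\subsection{Onsager critical classes}
Energy is conserved in $L^3_tB^\theta_{3,\infty}$ for $\theta>1/3$ \cite{CET,DR}, and it may fail to be conserved in $C^\theta$ for $\theta<1/3$ \cite{Isett}. At $\theta=1/3$ the flux is bounded. It vanishes if $\|\delta_hu\|_{L^3}^3=o(|h|)$ \cite{CCFS,DIN}, and also for regular vortex sheets \cite{Shv} and in the classes of \cite{DI,Inv}, where incompressibility provides a cancellation. See \cite{Drivas} for a survey. In the plane there are further criteria based on the integrability of the vorticity \cite{Huy}, and viscous estimates for measure vorticity \cite{DM}.

The classes considered here are not contained in the critical space. Let $A\subset\R$ be a union of consecutive intervals, the $j$-th interval and the $j$-th gap having length $e^{-j^2}$. The shear flow $u=\mathbf 1_A(x_2)e_1$ satisfies the assumptions of Theorems \ref{t:main} and \ref{t:strain}. However, locally $\|\delta_{\ell e_2}u\|_{L^3}^3\simeq\ell|\log\ell|^{1/2}$.

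\subsection{Comparison with linear transport}
For the transport equation, commutators are integrable with respect to $d\ell/\ell$ when the velocity gradient is in $L^q$ with $q>1$; see \cite{BCDJ} and its references. The related singular integral estimate fails for $q=1$ \cite{HSSS}, and so does Bressan's mixing conjecture \cite{BC}. Theorem \ref{t:flux} says that for the Euler nonlinearity such an estimate nearly holds at $q=1$, even if only the curl is controlled.

\subsection{Vorticity and Menger curvature}
Let $u_k$ be mollifications of $u$ at widely separated scales and let $d_k=u_{k+1}-u_k$. We start from the Lamb form of the nonlinearity, as in \cite{Inv}. Up to small errors, the flux through the $k$-th scale turns out to be $\int\omega\cdot(d_k\times d_{k-1})$. On a flat sheet of constant strength all the $d_k$ vanish. It is therefore natural to estimate
\[
\sum_k\int|d_k|^2\,|\curl u_{k+2}| .
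\]
Sums of this type measure quantitative rectifiability \cite{DS}. For a positive planar vorticity, $u$ is a Cauchy transform. Its size is tied to the geometry of the measure by Melnikov's curvature identity \cite{Mel,MV}, the basis of \cite{MMV,Tolsa}. Curvature does not detect variations of the density along a line. For these we use the monotonicity of the $L^3$ norm under the one dimensional heat flow, as in Littlewood--Paley theory \cite{Stein}. The two facts combine into a pointwise inequality between three-point kernels, Lemma \ref{l:kernel}.

In three dimensions, oscillations of the direction of $\omega$ lower its $L^1$ norm under mollification; compare \cite{Con}. Hence at most scales the vortex lines are almost parallel, and we apply the planar inequality on their cross sections. The main difficulty is that only the \emph{square} of the oscillation of the direction is summable over scales. All errors must be made quadratic, and this is where $\div\omega=0$ is used.

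\subsection{Longitudinal increments}
The defect in the triangle inequality for a concave function of $|\delta_h^\parallel u|$ controls $|\delta_h^\parallel u||\delta_{-h}^\parallel u|$, and it telescopes over dyadic scales. Where this product is small, $u$ is close to a field made of two rigid motions. Such fields carry no flux if they are divergence-free. The scheme of summing a defect over scales and then proving stability of its zeros follows \cite{CKN}. Lemma \ref{l:korn} is in the spirit of \cite{CCF}.

\section{Tools}\label{s:tools}

Constants $c,C>0$ depend at most on the dimension, unless stated otherwise. Functions on $\T^3$ are identified with periodic functions on $\R^3$.

\subsection{Scales and weights}
Fix an integer $\lambda\ge10$ and $\ell_0\in(0,1]$, and set
\[
m=\log\lambda,\qquad \ell_k=\ell_0\lambda^{-k},\qquad s_k=\ell_k^2\qquad(k\in\mathbb Z).
\]
Let $g_s$ be the heat kernel of $\R^3$. Let $\cV$ be the set of smooth divergence-free fields $v$ on $\T^3$ with $|v|\le1$. For $v\in\cV$ and $\omega=\curl v$ we write
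\[
v_k=P_{s_k}v,\quad \omega_k=P_{s_k}\omega,\quad d_k=v_{k+1}-v_k=\int_{s_{k+1}}^{s_k}\curl P_s\omega\,ds,\quad L=\|\omega\|_{L^1},\quad L_k=\|\omega_k\|_{L^1}.
\]
Then $L_k\le L_{k+1}\le L$, $\|\nabla v_k\|_{L^\infty}\le C/\ell_k$ and $\|v-v_k\|_{L^1}\le C\ell_kL$. For $i>j$ the function $P_{s_j-s_i}|\omega_i|-|\omega_j|$ is nonnegative and has integral $L_i-L_j$. Thus every periodic Lipschitz function $F$ satisfies
\begin{equation}\label{eq:change}
\Big|\int_{\T^3}F\,(|\omega_i|-|\omega_j|)\Big|\le\|F\|_{L^\infty}(L_i-L_j)+C\ell_j\|\nabla F\|_{L^\infty}L .
\end{equation}
Since $|v|\le1$, integration by parts gives
\begin{equation}\label{eq:parts}
\Big|\int_{\R^3}F\omega\Big|\le |DF|(\R^3)\qquad\text{for }F\in BV(\R^3).
\end{equation}

An \emph{$r$-weight}, on $\R^3$ or on a plane, is a positive, smooth, exponentially decaying function $\psi$ with $|\nabla^i\psi|\le C_0r^{-i}\psi$ for $i\le3$. It satisfies $\psi(x)\le e^{C_0|x-y|/r}\psi(y)$. Let $\Psi(x)=c\,e^{-\sqrt{1+|x|^2}}$ have unit mass on $\R^3$ and let $\Psi_r=r^{-3}\Psi(\cdot/r)$. We fix $C_0$ so large that translates of $\Psi_{r'}$ with $r'\ge r$, and products of two such functions, are $r$-weights.

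\subsection{Three-point kernels in the plane}
A kernel $K(y,z)$, with $y,z\in\R^2$, is regarded as a function of the triple $(x,x+y,x+z)$. We denote by $K^\sharp$ its average over the six orderings of the triple. Set
\[
e_s(y)=e^{-|y|^2/4s},\qquad b_s(y)=\frac{y^\perp}{2\pi|y|^2}\big(1-e_s(y)\big),\qquad \Sigma=|y|^2+|z|^2+|y-z|^2 .
\]
Here $b_s$ is the Biot--Savart kernel smoothed by the planar heat kernel $g_s^{(2)}$, and $\partial_sb_s=\nabla^\perp g^{(2)}_s$. For a constant $\gamma>0$ let
\[
B_s(y,z)=b_s(y)\cdot b_s(z),\qquad R_s(y,z)=\frac{\gamma}{2s}e^{-\Sigma/6s}-e_s(y)\,b_s(z)\cdot b_s(z-y).
\]

\begin{lemma}\label{l:kernel}
If $\gamma$ is small enough, there are kernels $Q_s$ with $|Q_s|\le Cs^{-1}e^{-(|y|^2+|z|^2)/8s}$ such that
\begin{equation}\label{eq:monotone}
-s\,\partial_s(B_s+R_s)^\sharp\ge Q_s^\sharp
\end{equation}
and, for every bounded function $\mu$ on $\R^2$,
\begin{equation}\label{eq:Q}
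\iint Q_s(y,z)\mu(x+y)\mu(x+z)\,dy\,dz\ge c\,\big|(s\,\partial_sb_s)*\mu(x)\big|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $s=1/2$. Melnikov's identity says that the sum of $\frac{y\cdot z}{|y|^2|z|^2}$ over the three choices of the base vertex equals $\frac{2(y\times z)^2}{|y|^2|z|^2|y-z|^2}$. It follows from the law of cosines and Heron's formula. The kernel $e_s(y)b_s(z)\cdot b_s(z-y)$ is a reordering of $e_s(y-z)B_s(y,z)$. Hence $(B_s+R_s)^\sharp=C_s+\gamma G_s$, where $G_s=(2s)^{-1}e^{-\Sigma/6s}$ and
\[
C_s=\frac{(y\times z)^2}{6\pi^2}\,\frac{1-e_s(y)}{|y|^2}\,\frac{1-e_s(z)}{|z|^2}\,\frac{1-e_s(y-z)}{|y-z|^2}.
\]
Each of the last three factors decreases in $s$. Put $\tau=|y|^2+|z|^2$. Differentiating only the factor of the shorter vector among $y,z$, we get at $s=1/2$
\begin{equation}\label{eq:curv}
-s\,\partial_sC_s\ge c\,(y\times z)^2(1+\tau)^{-2}e^{-\tau/4}.
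\end{equation}
Moreover $-s\,\partial_sG_s=(1-\Sigma/3)e^{-\Sigma/3}=\kappa^\sharp$, where
\[
\kappa(y,z)=\Big(1+\tfrac{10}3\,y\cdot z-\tfrac43\tau\Big)e^{-\frac23(\tau-y\cdot z)} .
\]
Indeed $\Sigma=2(\tau-y\cdot z)$, $(y\cdot z)^\sharp=\Sigma/6$ and $\tau^\sharp=2\Sigma/3$.

For \emph{real} $y,z$, computing a Gaussian integral gives
\[
\kappa(y,z)=6\sqrt{3/\pi}\int_\R e^{-a^2}f_a(y)f_a(z)\,da,\qquad f_a(y)=(a-y)e^{-(a-y)^2}.
\]
Let $f_a^e,f_a^o$ be the even and odd parts of $f_a$. The mixed terms integrate to zero, because $\kappa(-y,-z)=\kappa(y,z)$. For $y,z\in\R^2$ define $F_a(y)=f_a^o(|y|)\,y/|y|$ and
\[
\tilde\kappa(y,z)=6\sqrt{3/\pi}\int_\R e^{-a^2}\Big(f_a^e(|y|)f_a^e(|z|)+F_a(y)\cdot F_a(z)\Big)\,da .
\]
For fixed $|y|$ and $|z|$, this is the affine function of $y\cdot z$ which agrees with $\kappa$ at $y\cdot z=\pm|y||z|$. On this range $\tau-y\cdot z\ge\tau/2$. Therefore $|\tilde\kappa|\le Ce^{-\tau/4}$, and the error formula for linear interpolation gives
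\[
|\kappa-\tilde\kappa|\le C\big(|y|^2|z|^2-(y\cdot z)^2\big)(1+\tau)e^{-\tau/3}=C(y\times z)^2(1+\tau)e^{-\tau/3}.
\]
By \eqref{eq:curv}, $\gamma|\kappa-\tilde\kappa|\le-s\,\partial_sC_s$ for small $\gamma$. So \eqref{eq:monotone} holds with $Q_{1/2}=\gamma\tilde\kappa$. Finally, $\int e^{-a^2}F_a(y)\,da$ is a nonzero multiple of $y\,e^{-|y|^2/2}$. Dropping the squares produced by $f_a^e$ and applying Jensen's inequality in $a$, we obtain \eqref{eq:Q}.
\end{proof}

We fix such a $\gamma$ and a radial cutoff $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and we set
\[
\beta_j=b_{s_{j+1}}-b_{s_j},\qquad \tilde R_j(y,z)=R_{s_j}(y,z)\,\zeta(z/\ell_{j-1}).
\]
The kernel $\tilde R_j$ is invariant under $O(2)$. From $|\nabla^ib_{s_j}(z)|\le C(\ell_j+|z|)^{-1-i}$ we get
\begin{equation}\label{eq:symbol}
|\nabla_y^a\nabla_z^b\tilde R_j|\le C\ell_j^{-a}(\ell_j+|z|)^{-2-b}e^{-|y|^2/8s_j}\qquad(a+b\le3),
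\end{equation}
and the same bound holds for $R_{s_j}$.

We call a function $\sigma$ on $\R^2$ \emph{$\ell$-tame} if $|\int F\sigma|\le C\ell(\|F\|_{L^\infty}+\ell\|\nabla F\|_{L^\infty})$ for every $F$ supported in a disc of radius $\ell$. This holds for the curl of a planar field bounded by $1$. It also holds if $|\sigma|$ has mass at most $C\ell$ on every such disc.

\begin{lemma}\label{l:trilinear}
Let $\psi$ be an $\ell_{j-1}$-weight on $\R^2$. Let $K(x,y,z)$ vanish for $|z|>2\ell_{j-1}$ and satisfy
\[
|\nabla^iK|\le\psi(x)\,\ell_j^{-i}(\ell_j+|z|)^{-2}e^{-|y|^2/16s_j}\qquad(i\le2).
\]
Suppose that two of the bounded functions $\sigma_1,\sigma_2,\sigma_3$ are $\ell_j$-tame, and call $\sigma$ the remaining one. Then
\[
\Big|\iiint K\,\sigma_1(x)\sigma_2(x+y)\sigma_3(x+z)\,dx\,dy\,dz\Big|\le Cm\int\psi|\sigma| .
\]
\end{lemma}

\begin{proof}
Fix the point $x_*$ at which $\sigma$ is evaluated, and use a partition of unity at scale $\ell_j$ in the other two points. Applying tameness twice, each piece is at most $C\ell_j^2$ times the supremum of the majorant of $K$ on its support. Since $\psi(x)\le Ce^{C|y|/\ell_j}\psi(x_*)$, the sum of the pieces is at most
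\[
C\psi(x_*)\,\ell_j^{-2}\int e^{-|y|^2/32s_j}\,dy\int_{|z|\le3\ell_{j-1}}\frac{dz}{(\ell_j+|z|)^2}\le Cm\,\psi(x_*).\qedhere
\]
\end{proof}

\subsection{Rigid motions}
This subsection is used only for Theorem \ref{t:strain}. A rigid motion is a field $r(x)=a+Ax$ with $A^T=-A$. It satisfies $r(x)\cdot(y-x)=r(y)\cdot(y-x)$. Given a vector field $u$, we write
\[
[x,y]=(u(y)-u(x))\cdot(y-x).
\]
We use the following consequence of compactness. Let $U$ be a ball or a product of two balls, and let $\eta>0$. There is $c>0$, depending on $\eta$ and on $U$ up to translations, such that every polynomial $P$ of degree at most $2$ satisfies
\begin{equation}\label{eq:poly}
|P|\ge c\,\sup_U|P|\qquad\text{outside a proportion $\eta$ of $U$.}
\end{equation}

\begin{lemma}\label{l:korn}
There is $K=K(d)$ with the following property. Let $Y,Y'\subset B_R$ be balls with radii in $[1,6]$ and let $K\eta\le1/2$. If $|[y,y']|\le\delta$ outside a proportion $\eta$ of $Y\times Y'$, then some rigid motion $r$ satisfies $|u-r|\le C(d,R)\,\delta$ outside a proportion $K\eta$ of $Y$.
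\end{lemma}

\begin{proof}
By Chebyshev's inequality we can pick $y_0',\dots,y_d'\in Y'$, close to the vertices of a fixed nondegenerate simplex, such that $|[y,y_i']|\le\delta$ for all $i$ and all $y$ in a set $G$ which misses a proportion at most $K\eta$ of $Y$. The function $[y,y_i']-[y,y_0']+u(y)\cdot(y_i'-y_0')$ is affine in $y$. Hence $|u(y)-a-Ay|\le C\delta$ on $G$ for some $a$ and $A$. Then the polynomial $(a+Ay-u(y_0'))\cdot(y-y_0')$ is bounded by $C\delta$ on $G$. By \eqref{eq:poly}, $|A+A^T|\le C\delta$, and we replace $A$ by its antisymmetric part.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Planar vorticity with small negative part}
We first integrate Lemma \ref{l:kernel} against a signed vorticity.

\begin{proposition}\label{p:planar}
Let $\sigma\in L^\infty(\R^2)$ be the curl of a smooth planar field bounded by $1$, and let $\psi$ be an $\ell_{k-2}$-weight. Set
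\[
\hat d_j=\beta_j*\sigma,\qquad\cR_j=\iiint\psi(x)\tilde R_j(y,z)\sigma(x)\sigma(x+y)\sigma(x+z)\,dx\,dy\,dz .
\]
Then
\[
\frac cm\int\psi|\hat d_k|^2|\sigma|\le\int\psi\big(|\hat d_k|^2+2\hat d_k\cdot\hat d_{k-1}\big)\sigma+\cR_{k+1}-\cR_k+Cm^2\int\psi\big(\sigma^-+\lambda^{-1}|\sigma|\big).
\]
\end{proposition}

\begin{proof}
Write $r_0=\ell_{k-2}$.

\textsc{Step 1: a positive part with linear growth.} Let $E$ be the set of centres of discs $B$ of radius $r\le r_0$ with $\int_B\sigma^+>4\pi r$. By Stokes' theorem $|\int_B\sigma|\le2\pi r$, so these discs satisfy $\int_B\sigma^+\le2\int_B\sigma^-$. Put $\mu=\sigma^+\mathbf 1_{E^c}$. The Besicovitch covering theorem and the definition of $E$ give
\begin{equation}\label{eq:growth}
\int\psi|\sigma-\mu|\le C\int\psi\sigma^-,\qquad\int_{B_r(x)}\mu\le Cr\Big(1+\frac r{r_0}\Big)\quad\text{for all }x,r .
\end{equation}

\textsc{Step 2: replacing $\sigma$ by $\mu$.} Let $j\in\{k-1,k\}$. Since $\beta_j=-\int_{s_{j+1}}^{s_j}\nabla^\perp g_s^{(2)}\,ds$, we have
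\[
|\hat d_j|\le C\|\nabla\beta_j\|_{L^1}\le Cm,\qquad|\beta_j|*\mu\le Cm,\qquad|\beta_j|*(\psi\mu)\le Cm\psi .
\]
In the two integrals containing $\hat d_k$, replace first the outer factor $\sigma$ or $|\sigma|$ by $\mu$, and then $\hat d_j$ by $\beta_j*\mu$. By the bounds above, the error is at most $Cm^2\int\psi|\sigma-\mu|$. Both $\sigma$ and $\mu$ are tame at the scales $\ell_k$ and $\ell_{k+1}$. By Lemma \ref{l:trilinear}, replacing $\sigma$ by $\mu$ in $\cR_k$ and $\cR_{k+1}$, one factor at a time, costs $Cm\int\psi|\sigma-\mu|$. Moreover
\[
|\beta_k*\mu|^2\le2m\int_{s_{k+1}}^{s_k}|(s\,\partial_sb_s)*\mu|^2\,\frac{ds}s .
\]
In view of \eqref{eq:Q}, it remains to prove that
\begin{equation}\label{eq:positive}
\iiint\psi(x)K(y,z)\mu(x)\mu(x+y)\mu(x+z)\ge-Cm\lambda^{-1}\int\psi\mu,
\end{equation}
where
\[
K=\beta_k(y)\cdot\beta_k(z)+2\beta_k(y)\cdot\beta_{k-1}(z)+\tilde R_{k+1}-\tilde R_k-\int_{s_{k+1}}^{s_k}Q_s\,\frac{ds}s .
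\]

\textsc{Step 3: symmetrization.} Let $\Phi$ be the minimum of $\psi$ over the triple if the triple has diameter at most $r_0$, and $\Phi=0$ otherwise. Then $\Phi$ is symmetric and $|\psi(x)-\Phi|\le C\psi(x)(|y|+|z|)/r_0$. By \eqref{eq:growth},
\[
\iint|K|\,(|y|+|z|)\,\mu(x+y)\mu(x+z)\,dy\,dz\le Cm\ell_{k-1}.
\]
So we may replace $\psi(x)$ by $\Phi$ in \eqref{eq:positive}, after which only $K^\sharp$ matters. Integrating \eqref{eq:monotone} over $[s_{k+1},s_k]$ and using $b_{s_{k+1}}=b_{s_{k-1}}+\beta_{k-1}+\beta_k$, we find
\[
K^\sharp\ge\Big(-2\beta_k(y)\cdot b_{s_{k-1}}(z)+(\tilde R_{k+1}-R_{s_{k+1}})-(\tilde R_k-R_{s_k})\Big)^\sharp .
\]
Fix $x$ and integrate against $\mu(x+y)\mu(x+z)$ over $|y|,|z|\le r_0$. By \eqref{eq:symbol} and \eqref{eq:growth}, the kernel $|\tilde R_j-R_{s_j}|$ contributes at most $C\ell_j/\ell_{j-1}=C\lambda^{-1}$. For the first term we exchange $x$ and $x+y$. Since $\beta_k$ is odd, $2\beta_k(y)\cdot b_{s_{k-1}}(z)$ has the same symmetrization as $\beta_k(y)\cdot(b_{s_{k-1}}(z)-b_{s_{k-1}}(z-y))$. The latter is bounded by
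\[
C|\beta_k(y)||y|\Big((\ell_{k-1}+|z|)^{-2}+(\ell_{k-1}+|z-y|)^{-2}\Big),
\]
and contributes at most $C\ell_k/\ell_{k-1}=C\lambda^{-1}$. As $0\le\Phi\le\psi(x)$, this proves \eqref{eq:positive}.
\end{proof}

\subsection{Cross sections of vortex lines}
Let $v\in\cV$ and $\omega=\curl v$. Given a weight $\psi$ on $\R^3$ and a unit vector $\xi$, put $\omega_\xi=\omega\cdot\xi$ and
\begin{gather*}
\cM=\int_{\R^3}\psi|\omega|,\qquad\cE(v;\psi,\xi)=\int_{\R^3}\psi\,(|\omega|-\omega_\xi)=\frac12\int_{\R^3}\psi\,\Big|\frac{\omega}{|\omega|}-\xi\Big|^2|\omega|,\\
\cR_j(v;\psi,\xi)=\int_{\R^3}\int_{\xi^\perp}\int_{\xi^\perp}\psi(x)\tilde R_j(y,z)\,\omega_\xi(x)\omega_\xi(x+y)\omega_\xi(x+z)\,dy\,dz\,dx .
\end{gather*}
On each plane orthogonal to $\xi$, the function $\omega_\xi$ is the curl of the tangential part of $v$. In particular it is tame at every scale.

\begin{proposition}\label{p:window}
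If $\psi$ is an $\ell_{k-2}$-weight, then for every unit vector $\xi$
\[
\frac cm\int\psi\big(2|d_k|^2-|d_{k-1}|^2\big)|\omega|\le\int\psi\big(|v_{k+1}|^2-|v_k|^2\big)|\omega|+\cR_{k+1}-\cR_k+Cm^3\big(\cE+\lambda^{-1}\cM\big).
\]
\end{proposition}

\begin{proof}
Choose coordinates with $\xi=e_3$. Write $\omega=\omega'+\omega_3e_3$ and $\mathsf e=|\omega|-\omega_3$. Then $|\omega'|^2\le2\mathsf e|\omega|$ and $\omega_3^-\le\mathsf e$. In this proof $\omega_3$ is a component, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(\psi|\omega|\,dx)$.

\textsc{Step 1: fields generated by $\omega'$.} Let $s\le s_{k-1}$ and $\Gamma_s=s^{-1}e^{-|x|^2/8s}$. Suppose that $|\kappa_s|\le C\Gamma_s$ and $|D\kappa_s|(\R^3)\le C$. We claim that
\begin{equation}\label{eq:errorfield}
\|\kappa_s*\omega'\|^2\le C\cE .
\end{equation}
By \eqref{eq:parts}, $|\kappa_s*\omega'|+|\Gamma_s*\omega_3|\le C$. With $h=\Gamma_s*\mathsf e$, the Cauchy--Schwarz inequality gives $|\kappa_s*\omega'|^2\le Ch\,(\Gamma_s*|\omega|)\le Ch(1+h)$. Thus $|\kappa_s*\omega'|^2\le CF$, where $F=\min(1,h)$. Using \eqref{eq:parts} again,
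\[
\int\psi F|\omega|\le\cE+\int\psi F\omega_3\le\cE+C\int\psi\,\big(|\nabla\Gamma_s|+\ell_{k-2}^{-1}\Gamma_s\big)*\mathsf e\le C\cE .
\]

\textsc{Step 2: comparison with the planar velocity.} Let $j\in\{k-1,k\}$. Let $\hat d_j=\beta_j*\omega_3$, the convolution being taken in the horizontal variables only. Put $H_j=\int_{s_{j+1}}^{s_j}\nabla g_s\,ds$ and $W_j=H_j*\omega_3$. Each of
\[
d_j-W_j\times e_3,\qquad W_j\cdot e_3,\qquad W_j\times e_3-\hat d_j
\]
has the form $\int_{s_{j+1}}^{s_j}\kappa_s*\omega'\,\frac{ds}s$, with matrix valued kernels as in Step 1. For the first this is the formula for $d_j$. For the second it follows from $\partial_3\omega_3=-\div\omega'$. For the third, write $g_s=g_s^{(2)}\otimes g_s^{(1)}$ and $g_s^{(1)}-\delta_0=\partial_3\vartheta_s$, where $|\vartheta_s|\le e^{-x_3^2/4s}$ and $\vartheta_s$ has total variation $2$. Using $\partial_3\omega_3=-\div\omega'$ again, the entries of $\kappa_s$ are, up to sign, those of $s\nabla^2g_s^{(2)}\otimes\vartheta_s$. By \eqref{eq:errorfield} and Minkowski's inequality,
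\begin{equation}\label{eq:compare}
\|d_j-\hat d_j\|\le Cm\sqrt{\cE},\qquad\|W_j\|\le\|d_j\|+Cm\sqrt{\cE}.
\end{equation}

\textsc{Step 3: interaction with the large scales.} Let $a=\psi v_{k-1}$, so that $|\nabla a|\le C\psi/\ell_{k-1}$. By \eqref{eq:parts},
\[
\Big|\int H_k(x-y)\otimes(a(x)-a(y))\,\omega_3(x)\,dx\Big|\le\frac{C\psi(y)}{\ell_{k-1}}\int_0^{s_k}\frac{ds}{\sqrt s}\le C\lambda^{-1}\psi(y).
\]
Since $H_k$ is odd, every vector field $\theta$ with $|\theta|\le|\omega|$ satisfies
\[
\iint\omega_3(x)\,a(x)\cdot\big(H_k(x-y)\times\theta(y)\big)\,dx\,dy=-\int a\cdot(W_k\times\theta)+O(\lambda^{-1}\cM).
\]
For $\theta=\omega_3e_3$ the left hand side equals $\int a\cdot(W_k\times\theta)$, so it is $O(\lambda^{-1}\cM)$. For $\theta=\omega'$ the integral on the right is at most $\|W_k\|\sqrt{2\cE}$ in absolute value. The two left hand sides add up to $\int\psi\,\omega_3\,v_{k-1}\cdot d_k$. Replacing $\omega_3$ by $|\omega|$ costs at most $2\cE$. Hence, by \eqref{eq:compare},
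\begin{equation}\label{eq:drift}
|\langle v_{k-1},d_k\rangle|\le C\sqrt{\cE}\,\|d_k\|+Cm\cE+C\lambda^{-1}\cM .
\end{equation}

\textsc{Step 4: conclusion.} Apply Proposition \ref{p:planar} to $\omega_3(\cdot,x_3)$ and integrate in $x_3$. Since $|\hat d_j|\le Cm$, the outer factors can be replaced by $|\omega|$ at the cost $Cm^2\cE$. Then \eqref{eq:compare} yields
\[
\frac cm\|d_k\|^2\le\|d_k\|^2+2\langle d_k,d_{k-1}\rangle+\cR_{k+1}-\cR_k+Cm\sqrt{\cE}\big(\|d_k\|+\|d_{k-1}\|\big)+Cm^2(\cE+\lambda^{-1}\cM).
\]
We have $|d_k|^2+2d_k\cdot d_{k-1}=|v_{k+1}|^2-|v_k|^2-2v_{k-1}\cdot d_k$. The statement follows, with $c/3$ in place of $c$, from \eqref{eq:drift} and from $Cm\sqrt{\cE}\|d_j\|\le\frac c{3m}\|d_j\|^2+C'm^3\cE$.
\end{proof}

The terms $\cR_j$ must cancel between consecutive values of $k$, although the direction changes. The next lemma shows that the cost of tilting is quadratic.

\begin{lemma}\label{l:tilt}
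Let $\psi$ be an $\ell_{j-1}$-weight, let $v,\tilde v\in\cV$ and let $\xi,\xi'$ be unit vectors. Then
\begin{align}
|\cR_j(v;\psi,\xi)|&\le Cm\cM,\label{eq:R1}\\
|\cR_j(v;\psi,\xi)-\cR_j(\tilde v;\psi,\xi)|&\le Cm\,\ell_j^{-1}\int\psi|v-\tilde v|,\label{eq:R2}\\
|\cR_j(v;\psi,\xi)-\cR_j(v;\psi,\xi')|&\le Cm\big(\cE(v;\psi,\xi)+\cE(v;\psi,\xi')\big).\label{eq:R3}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{l:trilinear}, applied on each plane, gives \eqref{eq:R1}. For \eqref{eq:R2} we change one factor at a time, move the planar curl from $v-\tilde v$ to the kernel, and apply the same lemma.

For \eqref{eq:R3} we rotate the direction at unit speed and differentiate. At a given instant, choose coordinates in which the direction is $e_3$ and the infinitesimal rotation maps $e_3\mapsto e_1$ and $e_1\mapsto-e_3$. The vectors $y,z$ rotate with the plane, while $x$ stays fixed. The derivative of the factor $\omega_\xi(x+y)$ is
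\[
(\omega\cdot e_1)(x+y)-y_1\partial_3(\omega\cdot e_3)(x+y)=(\omega\cdot e_1)(x+y)+y_1\div\omega'(x+y),
\]
where $\omega'$ is the horizontal part of $\omega$. The other two factors are treated in the same way. After integrating by parts in $y$ or $z$, each term has two tame factors, one component of $\omega'$, and one of the kernels $\tilde R_j$, $\nabla_y(y_1\tilde R_j)$, $\nabla_z(z_1\tilde R_j)$. By \eqref{eq:symbol} and Lemma \ref{l:trilinear}, the derivative of $\cR_j$ at a direction $\xi''$ is at most $Cm\int\psi|\omega\times\xi''|$.

Let $\xi''$ run over a shortest arc from $\xi$ to $\xi'$, and put $\Delta=|\frac\omega{|\omega|}-\xi|+|\frac\omega{|\omega|}-\xi'|$. At every point with $\omega\neq0$, the length of the arc is at most $2\Delta$ and $|\omega\times\xi''|\le2\Delta|\omega|$. Thus the change of $\cR_j$ is at most $Cm\int\psi\Delta^2|\omega|$.
\end{proof}

\subsection{The square function estimate}
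Let $u\in\cV$ and $\omega=\curl u$. We set
\[
S_k=\int_{\T^3}|u_{k+1}-u_k|^2|\omega_{k+2}|,\qquad\eta_k=L_{k+3}-L_{k-3}+\lambda^{-1}L .
\]
Note that $\sum_{k=1}^{\lambda+1}\eta_k\le8L$. By \eqref{eq:change},
\begin{equation}\label{eq:shift}
\int_{\T^3}|u_k-u_{k-1}|^2|\omega_{k+2}|\le S_{k-1}+C\eta_k .
\end{equation}

\begin{proposition}\label{p:square}
For every $u\in\cV$ we have $\sum_{k=0}^\lambda S_k\le Cm^4L$.
\end{proposition}

\begin{proof}
For $q\in\R^3$ let $\psi_{k,q}=\Psi_{\ell_{k-2}}(\cdot-q)$. Let $\xi_k(q)$ be the direction of $\Psi_{\ell_{k-2}}*\omega(q)$, or $e_3$ if this vector vanishes. We have
\[
\|\Psi_{\ell_{k-2}}*\omega\|_{L^1}\ge\|\Psi_{\ell_{k-2}}*\omega_{k-3}\|_{L^1}\ge L_{k-3}-C\lambda^{-1}L .
\]
For $j\in\{k+2,k+3\}$ we also have $\|\Psi_{\ell_{k-2}}*(\omega-\omega_j)\|_{L^1}\le C\lambda^{-1}L$. Therefore
\begin{equation}\label{eq:excess}
\int_{\T^3}\cE(u_j;\psi_{k,q},\xi_k(q))\,dq=L_j-\int_{\T^3}\xi_k\cdot(\Psi_{\ell_{k-2}}*\omega_j)\le C\eta_k .
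\end{equation}
Define $Z_k=\int_{\T^3}|u_k|^2|\omega_{k+1}|$ and
\[
X_k=\int_{\T^3}\cR_k(u_{k+2};\psi_{k,q},\xi_k(q))\,dq,\qquad Y_k=\int_{\T^3}\cR_{k+1}(u_{k+2};\psi_{k,q},\xi_k(q))\,dq .
\]
Apply Proposition \ref{p:window} to $v=u_{k+2}$, $\psi_{k,q}$ and $\xi_k(q)$, and integrate over $q\in\T^3$. For $j\le k+1$ we have $|v_j-u_j|\le C\lambda^{-1}$. Using \eqref{eq:change}, \eqref{eq:shift} and \eqref{eq:excess}, we obtain
\begin{equation}\label{eq:step}
\frac cm(2S_k-S_{k-1})\le Z_{k+1}-Z_k+Y_k-X_k+Cm^3\eta_k .
\end{equation}

We now compare $Y_k$ with $X_{k+1}$. By \eqref{eq:R2}, replacing $u_{k+2}$ by $u_{k+3}$ in $Y_k$ costs $Cm\lambda^{-1}L$. The functionals $\cR_j$ and $\cE$ are linear in the weight, and $\int_{\R^3}\psi_{j,q}\,dq=1$. Hence, up to that cost, $Y_k-X_{k+1}$ is the integral of
\[
\cR_{k+1}\big(u_{k+3};\psi_{k,q}\psi_{k+1,q'},\xi_k(q)\big)-\cR_{k+1}\big(u_{k+3};\psi_{k,q}\psi_{k+1,q'},\xi_{k+1}(q')\big)
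\]
over the pairs $(q,q')\in\R^3\times\R^3$ modulo simultaneous integer translations. By \eqref{eq:R3} and \eqref{eq:excess},
\[
|Y_k-X_{k+1}|\le Cm(\eta_k+\eta_{k+1}).
\]
Summing \eqref{eq:step} over $1\le k\le\lambda$, the terms $Z_k$ and $X_k$ telescope. We have $0\le Z_k\le L$ and $S_0\le4L$, and $|X_k|\le CmL$ by \eqref{eq:R1}. Thus $\frac cm\sum_{k=0}^\lambda S_k\le Cm^3L$.
\end{proof}

\subsection{The energy flux}

\begin{proof}[Proof of Theorem \ref{t:flux}]
We may assume that $u\in\cV$ and $\|\varphi\|_{C^1}\le1$. We first show that every periodic Lipschitz field $a$ satisfies
\begin{equation}\label{eq:lamb}
\Big|\int a\cdot\big(\omega\times(u-u_j)\big)\Big|\le C\ell_j\|\nabla a\|_{L^\infty}L .
\end{equation}
With $w=u-u_j$ we have
\[
\omega\times w+(\omega-\omega_j)\times u=\div(u\otimes w+w\otimes u)-\nabla(u\cdot w).
\]
Tested with $a$, the right hand side is at most $C\|\nabla a\|_{L^\infty}\|w\|_{L^1}\le C\ell_j\|\nabla a\|_{L^\infty}L$. The two terms on the left give nearly the same contribution, because
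\[
\int a\cdot\big((\omega-\omega_j)\times u\big)=\int\omega\cdot\big(u\times a-P_{s_j}(u\times a)\big)=\int a\cdot(\omega\times w)+O(\ell_j\|\nabla a\|_{L^\infty}L).
\]
This proves \eqref{eq:lamb}. Taking $a=\varphi u_k$, we get
\[
\int\varphi\,\omega\cdot(u_j\times u_k)=\Pi_{\ell_k}[u;\varphi]+O(\lambda^{-1}L)\qquad(j>k\ge0).
\]
Now $d_k\times d_{k-1}=u_{k+1}\times u_k-u_{k+1}\times u_{k-1}+u_k\times u_{k-1}$. The two contributions of $\Pi_{\ell_{k-1}}$ cancel, so for $k\ge1$
\[
\Pi_{\ell_k}[u;\varphi]=\int\varphi\,\omega\cdot(d_k\times d_{k-1})+O(\lambda^{-1}L)=\int\varphi\,\omega_{k+2}\cdot(d_k\times d_{k-1})+O(\lambda^{-1}L).
\]
The last equality holds because $\varphi\,d_k\times d_{k-1}$ has Lipschitz constant at most $C/\ell_{k+1}$. By \eqref{eq:shift} and Proposition \ref{p:square},
\[
\sum_{k=1}^\lambda|\Pi_{\ell_k}[u;\varphi]|\le C\sum_{k=1}^\lambda(S_k+S_{k-1}+\eta_k)\le Cm^4L .
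\]
Integrate this over $\ell_0\in[\lambda^{-1},1]$ with respect to $d\ell_0/\ell_0$, and use $|\Pi_\ell|\le L$ for $\ell\ge\lambda^{-1}$. We get $\int_{\lambda^{-\lambda}}^1|\Pi_\ell|\,d\ell/\ell\le Cm^5L$. It remains to choose $\lambda=\lceil|\log\eps|\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
A planar solution is a three dimensional one which does not depend on $x_3$, so let $d=3$. Here constants may depend on $u$ and on the cutoffs. By a partition of unity, it suffices to test $\D$ with $\varphi\in C_c^\infty(B\times I)$, where $I\Subset(0,T)$ and $B$ is a ball of radius less than $1/10$ with $4B\Subset\Omega$.

\textsc{Step 1: localization.} Take $\chi\in C_c^\infty(3B)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{2B}$. The bounded function $u\cdot\nabla\chi$ has zero mean on the annulus $A=3B\setminus\overline{2B}$. The Bogovskii operator \cite[Chapter III]{Galdi} is a bounded right inverse of the divergence from the mean zero functions in $L^4(A)$ to $W_0^{1,4}(A)$. It gives $b\in L^\infty_tW^{1,4}_0(A)$ with $\div b=u\cdot\nabla\chi$. The field $U=\chi u-b$ is bounded, divergence-free and equal to $u$ on $2B$. We regard it as a field on $\T^3$ and set $U^\eps=U*\rho_\eps$. Then
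\[
\Lambda(\eps):=\|\curl U^\eps\|_{L^1(\T^3\times I)}\le\|\omega*\rho_\eps\|_{L^1(3B\times I)}+C .
\]
By the Biot--Savart law, divergence-free periodic fields satisfy $\|\delta_hv\|_{L^1}\le C|h|^{1/2}\|\curl v\|_{L^1}$. Comparing both $U^\eps$ and $U^{\eps/2}$ with $U*\rho_\eps*\rho_{\eps/2}$, we get $\|U^\eps-U^{\eps/2}\|_{L^1}\le C\eps^{1/2}|\log\eps|$. Summing over dyadic scales,
\begin{equation}\label{eq:approx}
\|U-U^\eps\|_{L^1(\T^3\times I)}\le C\eps^{1/3}.
\end{equation}

\textsc{Step 2: the defect as a limit of fluxes.} Let $N[v]=\div(v\otimes v)-\nabla|v|^2/2$. For smooth divergence-free fields, $N[v]=\curl v\times v$. With $\mathsf p=p+|u|^2/2$, the equation reads $\partial_tu+N[u]+\nabla\mathsf p=f$. For an even $\eta\in C_c^\infty$ with small support, testing with multiples of $u*\eta$ as in \cite{DR} gives, on $B\times I$,
\[
\partial_t\big(u\cdot(u*\eta)\big)+\div\big(\mathsf p\,(u*\eta)+u\,(\mathsf p*\eta)\big)-f\cdot(u*\eta)-u\cdot(f*\eta)=-N[u]\cdot(u*\eta)-u\cdot(N[u]*\eta).
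\]
Let $\eta$ be $g_{\ell^2}$ times a fixed even cutoff equal to $1$ near the origin. As $\ell\to0$ the left hand side tends to $-2\D$, and removing the cutoff produces a vanishing error. Hence $F_\ell[U]\to\langle\D,\varphi\rangle$, where
\[
F_\ell[v]=\frac12\int_I\big\langle N[v],\,\varphi P_{\ell^2}v+P_{\ell^2}(\varphi v)\big\rangle\,dt .
\]

\textsc{Step 3: averaging over scales.} By \eqref{eq:approx}, $|F_\ell[U]-F_\ell[U^\eps]|\le C\eps^{1/3}/\ell$. Moreover $|F_\ell[U^\eps]-\int_I\Pi_\ell[U^\eps;\varphi]\,dt|\le C\ell\Lambda(\eps)$. Applying Theorem \ref{t:flux} at almost every time and using \eqref{eq:hyp},
\[
\int_{\eps^{1/3}}^1|F_\ell[U]|\,\frac{d\ell}\ell\le C+C(\log|\log\eps|)^5\Lambda(\eps)=o(|\log\eps|).
\]
The left hand side equals $\big(\frac13|\langle\D,\varphi\rangle|+o(1)\big)|\log\eps|$. Thus $\langle\D,\varphi\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:NS}]
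Testing the equation with $u-P_{\ell^2}u$ gives
\[
\frac d{dt}\frac12\int u\cdot(u-P_{\ell^2}u)+\nu\|\omega\|_{L^2}^2=\Pi_\ell[u;1]+\nu\int\omega\cdot P_{\ell^2}\omega+\int f\cdot(u-P_{\ell^2}u).
\]
The quantity under the time derivative is nonnegative. We also have $\|u-P_{\ell^2}u\|_{L^1}\le C\ell\|\omega\|_{L^1}$ and $\|P_{\ell^2}\omega\|_{L^\infty}\le CM/\ell$. Hence
\[
\nu\int_0^T\|\omega\|_{L^2}^2\le\int_0^T|\Pi_\ell[u;1]|+C\Big(\frac{\nu M}\ell+\ell\|f\|_{L^\infty}\Big)\int_0^T\|\omega\|_{L^1}+C\ell M\|\omega_0\|_{L^1}.
\]
Integrate over $\ell\in[1/\mathrm{Re},1]$ with respect to $d\ell/\ell$ and apply Theorem \ref{t:flux}.
\end{proof}

\subsection{Longitudinal increments}
From now on $d\ge2$ is arbitrary. Set $\Theta(x,h)=|[x,x+h]|\,|[x,x-h]|$.

\begin{proposition}\label{p:rigid}
There are $R,C$ depending only on $d$ with the following property. Let $|u|\le M$ on $B_{2R}$ and let $\bar\Theta=\int_{B_R}\int_{B_R}\Theta$. Then there are rigid motions $r^\pm$, bounded by $CM$ on $B_R$, such that
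\[
\int_{B_1}|u-r^+||u-r^-|\le C\bar\Theta .
\]
\end{proposition}

\begin{proof}
We choose a small $\eta=\eta(d)$, then a large integer $N=N(\eta,d)$, and we set $R=36N$. We write $\|r\|=\sup_{B_R}|r|$.

\textsc{Step 1: two opposite balls where $u$ is almost rigid.} For $(y,h)\in B_{24N}\times B_{12}$ put $a_j=h\cdot u(y+jh)$, so that
\[
\Theta(y+jh,nh)=n^2|a_{j+n}-a_j||a_j-a_{j-n}| .
\]
Let $\eps^2=C_N\bar\Theta$ with $C_N$ large. By Chebyshev's inequality, outside a proportion $1/N$ of the pairs $(y,h)$ we have $|a_{j+n}-a_j||a_j-a_{j-n}|\le\eps^2$ for all $0\le j\le N$ and $1\le n\le N$.

For such a pair, suppose that $|a_{j+1}-a_j|>2\eps$ with $0\le j<N$. We claim that $|a_{j+1+n}-a_{j+1}|\le\eps$ and $|a_{j-n}-a_j|\le\eps$ for $0\le n\le N$. Indeed, the claim for $n-1$ gives $|a_{j+1}-a_{j+1-n}|>\eps$ and $|a_{j+n}-a_j|>\eps$, and the claim for $n$ follows. Consequently at most one index $0\le j<N$ has $|a_{j+1}-a_j|>2\eps$.

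Averaging over $j$, we see that $|[y,y+h]|\le2\eps$ outside a proportion $2^{d+1}/N$ of $B_{12N}\times B_{12}$. Averaging over centres, we find $q\in B_{12N-6}$ such that, for both signs, $|[y,y']|\le2\eps$ outside a proportion $C(d)/N$ of $B_6(\pm q)\times B_6(\pm q)$. For large $N$, Lemma \ref{l:korn} gives rigid motions $r_0^\pm$ and sets $G^\pm\subset B_6(\pm q)$ with
\[
|B_6(\pm q)\setminus G^\pm|\le\eta,\qquad|u-r_0^\pm|\le C\bar\Theta^{1/2}\quad\text{on }G^\pm .
\]

\textsc{Step 2: improving the error.} We find rigid motions $r^\pm$, a number $\delta$ and sets $H^\pm\subset B_2(\pm q)$ such that
\begin{equation}\label{eq:improved}
|B_2(\pm q)\setminus H^\pm|\le\tfrac14|B_1|,\qquad|u-r^\pm|\le\delta\ \text{ on }H^\pm,\qquad\delta^2+\delta\|r^+-r^-\|\le C\bar\Theta .
\end{equation}
Let $\Delta=\|r_0^+-r_0^-\|$ and let $C_1$ be large. If $\Delta\le C_1\bar\Theta^{1/2}$, take $r^\pm=r_0^\pm$. Otherwise consider $(y,y')\in B_2(q)\times B_2(3q)$ and $z=2y-y'\in B_6(-q)$. By \eqref{eq:poly} and Chebyshev's inequality, outside a proportion $C(d)\eta$ of these pairs we have
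\[
y\in G^+,\qquad z\in G^-,\qquad|(r_0^+-r_0^-)(y)\cdot(y'-y)|\ge c\Delta,\qquad\Theta(y,y'-y)\le C\bar\Theta .
\]
For large $C_1$ the first three facts give $|[y,z]|\ge c\Delta/2$. The last one then gives $|[y,y']|\le C\bar\Theta/\Delta$. Lemma \ref{l:korn} provides $r^+$ and $H^+$ with $\delta=C\bar\Theta/\Delta$. On $H^+\cap G^+$ we have $|r^+-r_0^+|\le C\bar\Theta^{1/2}$, so $\|r^+-r_0^+\|\le C\Delta$ by \eqref{eq:poly}. The other sign is symmetric, and \eqref{eq:improved} follows. Since $\delta\le CM$, we also get $\|r^\pm\|\le CM$.

\textsc{Step 3: the points in between.} Fix $x\in B_1$ and let $w^\pm=u(x)-r^\pm(x)$. For at least half of the vectors $h\in B_1(q)$ we have both $x+h\in H^+$ and $x-h\in H^-$. For these, the numbers $a=-[x,x+h]$ and $b=[x,x-h]$ satisfy $a=h\cdot w^++O(\delta)$ and $b=h\cdot w^-+O(\delta)$. Therefore
\[
|a|+|b|\le2\sqrt{|ab|}+|a-b|\le2\sqrt{|ab|}+C(\|r^+-r^-\|+\delta),
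\]
and by \eqref{eq:improved}
\[
|h\cdot w^+||h\cdot w^-|\le|ab|+C\delta(|a|+|b|)+C\delta^2\le2\Theta(x,h)+C\bar\Theta .
\]
By \eqref{eq:poly}, the left hand side is at least $c|w^+||w^-|$ outside a quarter of $B_1(q)$. We conclude by integrating in $h$ and $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strain}]
Let $M=\|u\|_{L^\infty}$. Take $\varphi,\psi\in C_c^\infty(\Omega\times(0,T))$ with $0\le\psi\le1$ and $\psi=1$ near the support of $\varphi$. Set
\[
S(\ell)=\iint\varphi\fint_{\mathbb S^{d-1}}(\delta^\parallel_{\ell e}u)^3\,de\,dx\,dt,\qquad J(h)=\iint\psi\,|\delta_h^\parallel u||\delta_{-h}^\parallel u|\,dx\,dt .
\]

\textsc{Step 1: the third order structure function.} We claim that, for a dimensional constant $R$,
\begin{equation}\label{eq:S3}
|S(\ell)|\le CM\|\varphi\|_{L^\infty}\fint_{B_{R\ell}}J(h)\,dh+o(\ell).
\end{equation}
By Carath\'eodory's theorem there are unit vectors $\nu_1,\dots,\nu_n$ and convex weights $c_j$ with the same fourth moments as the uniform measure on the sphere. Thus
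\[
\sum_jc_j(\nu_j\cdot a)^3(\nu_j\cdot b)=\tfrac3{d(d+2)}|a|^2\,a\cdot b .
\]
Let $\lambda_j$ be the uniform probability measure on the segment $[0,\nu_j]$. Put $\varrho=\rho*\lambda_1*\dots*\lambda_n$, and let $\varrho_j$ be the same convolution without $\lambda_j$. Then $\int\varrho_j\,\delta_{\nu_j}G=-\int G\,\partial_{\nu_j}\varrho$ for every $G\in L^1_{loc}$. For a divergence-free field $v$ with $|v|\le M$ consider
\[
F(v)=\sum_jc_j\int\varrho_j\,(\nu_j\cdot\delta_{\nu_j}v)^3 .
\]
Apply Proposition \ref{p:rigid} to $v$, rescaled so that $B_1$ becomes $B_{n+2}$. Subtracting $r^-$ from $v$ changes neither $F$ nor $\bar\Theta$ nor the divergence. So we may assume $r^-=0$, $r^+=r$ and $|v|\le CM$. Let $\chi=\mathbf 1_{\{|v-r|<|v|\}}$ and $w=v-\chi r$. Then $|w|(|w|+|r|)\le3|v||v-r|$.

The function $\nu_j\cdot r$ is constant in the direction $\nu_j$, and $\chi\in\{0,1\}$. Hence $(\nu_j\cdot\delta_{\nu_j}(\chi r))^3=\delta_{\nu_j}((\nu_j\cdot r)^3\chi)$. The terms of $F(v)$ containing $w$ are bounded by $C\int_{B_{n+2}}(|r|^2|w|+|w|^3)$. Therefore
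\[
F(v)=-\tfrac3{d(d+2)}\int\chi|r|^2\,r\cdot\nabla\varrho+O(M\bar\Theta).
\]
Since $r\cdot\nabla|r|^2=0$ and $\div v=0$, the last integral equals $-\int w\cdot\nabla(|r|^2\varrho)$, which is also $O(M\bar\Theta)$. We have shown that $|F(v)|\le CM\bar\Theta$.

Apply this to $v(y)=O^Tu(x+\ell Oy,t)$. Multiply by $\varphi(x,t)$, integrate in $(x,t)$ and average over $O\in O(d)$. Replacing $\varphi(x,t)$ by $\varphi(x+\ell Oy,t)$ costs $o(\ell)$, because translations are continuous in $L^3_{loc}$. This gives \eqref{eq:S3}.

\textsc{Step 2: telescoping.} The function $\Phi(a)=4Ma-a^2/2$ is increasing on $[0,4M]$, and $\Phi(a+b)=\Phi(a)+\Phi(b)-ab$. Take $a=|\delta_h^\parallel u(x)|$ and $b=|\delta_{-h}^\parallel u(x)|=|\delta_h^\parallel u(x-h)|$. Then $|\delta_{2h}^\parallel u(x-h)|\le a+b$. With $G(h)=\iint\psi\,\Phi(|\delta_h^\parallel u|)$ we obtain
\[
J(h)\le2G(h)-G(2h)+o(|h|),
\]
where the error comes from translating $\psi$. Fix a small $r_0$ and integrate against $|h|^{-d-1}$ over $\eps/2\le|h|\le r_0$. The terms containing $G$ cancel on $\eps\le|h|\le r_0$. For $|h|<\eps/2$ we use $J(h)\le2M\iint\psi|\delta_h^\parallel u|$. It follows that
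\[
\int_{B_{r_0}}\frac{J(h)\,dh}{\max(|h|,\eps)^{d+1}}\le\frac{CM}\eps\fint_{B_\eps}\iint\psi|\delta_h^\parallel u|+o(|\log\eps|).
\]
By \eqref{eq:S3}, Fubini's theorem and the assumption,
\begin{equation}\label{eq:logmean}
\liminf_{\eps\to0}\frac1{|\log\eps|}\int_\eps^{r_0/R}|S(\ell)|\,\frac{d\ell}{\ell^2}=0 .
\end{equation}

\textsc{Step 3: the $4/5$ law.} We need a smoothed form of the local $4/5$ law of \cite{Eyink,Novack}, and we check it in our setting. Let $\beta\ge0$ be smooth, constant on $[0,1]$ and zero on $[2,\infty)$. Put
\[
K(h)=\Big(\int_{|h|}^\infty2\tau\beta(\tau)\,d\tau\Big)\mathrm{Id}+\beta(|h|)\,h\otimes h,
\]
normalized by $\int K=\mathrm{Id}$. Then $\partial_kK_{ij}(h)a_ia_ja_k=|h|^2\beta'(|h|)\big(\frac h{|h|}\cdot a\big)^3$. The field $\div K$ is radial, so $\div K=\nabla g$ with $g\in C_c^\infty$ and $\int g=1$. Let $K^\ell,g^\ell$ be the rescalings with the same mass. Then $u^K=K^\ell*u$ is divergence-free and $K^\ell*\nabla p=\nabla(g^\ell*p)$. Let
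\[
T_\ell=\int\partial_kK^\ell_{ij}(h)\,\delta_hu_i\,\delta_hu_j\,\delta_hu_k\,dh .
\]
Expanding the increments and using \eqref{E}, we find
\begin{align*}
-\tfrac12T_\ell={}&\partial_t(u\cdot u^K)+\div\big(u\,(u\cdot u^K)+p\,u^K+u\,(g^\ell*p)\big)-f\cdot u^K-u\cdot(K^\ell*f)\\
&+\tfrac12\div\big(K^\ell_{ij}*(u_iu_ju)-u\,K^\ell_{ij}*(u_iu_j)\big).
\end{align*}
Hence $T_\ell\to4\D$ in the sense of distributions. On the other hand $|\langle T_\ell,\varphi\rangle|\le C\int_\ell^{2\ell}|S(\tau)|\tau^{-2}\,d\tau$. Averaging with respect to $d\ell/\ell$ and using \eqref{eq:logmean}, we get $\langle\D,\varphi\rangle=0$.
\end{proof}

\subsection{The power of the logarithm}
The following example is a checkerboard cascade of the type in \cite{Bressan,Depauw}, embedded in a forced three dimensional flow as in \cite{BD}. For a bounded divergence-free field, the total flux $\Pi_\ell[u;1]$ is understood as $\langle\div(u\otimes u),P_{\ell^2}u\rangle$.

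\begin{proposition}\label{p:example}
For every $\alpha\ge1$ there are $T>0$ and a bounded divergence-free field $u$ on $\T^3\times(0,T)$ such that
\[
\|\delta_hu\|_{L^1_{x,t}}\le C_\alpha|h|\,|\log|h||^\alpha\quad(|h|\le\tfrac12),\qquad\lim_{\ell\to0}\int_0^T\Pi_\ell[u;1]\,dt=\frac12 .
\]
If $\alpha>2$, then $u$ solves \eqref{E} with $p=0$, $f\in L^1_{x,t}$ and $\D\ne0$.
\end{proposition}

\begin{proof}
We take $u=(v,\theta)$, independent of $x_3$, where $\theta$ is transported by the planar field $v$. Let $q_k(x)=\operatorname{sign}\sin(2^{k+1}\pi x)$ and $\theta(0)=q_0(x_1)$. At stage $k\ge0$ we start from $q_k(x_1)$. We translate the strips $\{q_{k+1}(x_2)=-1\}$ by $2^{-k-1}e_1$ and obtain $q_k(x_1)q_{k+1}(x_2)$. Then we translate the strips $\{q_k(x_1)=-1\}$ by $2^{-k-2}e_2$ and obtain $q_{k+1}(x_2)$. At the next stage the coordinates exchange roles.

Each shear lasts for a time $\tau_k=2^{-k}(k+1)^{\alpha-1}$, and its speed is a rescaled smooth bump in time. All stages are completed at a finite time $T_*$, where $\theta$ converges weakly to zero. We set $u=0$ on $(T_*,T)$.

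During stage $k$ the field $u$ is uniformly bounded and its total variation is at most $C2^k$. Hence $\|\delta_hu\|_{L^1_{x,t}}\le C\sum_k\tau_k\min(1,2^k|h|)$, which gives the first bound. Since $\div(v\otimes v)=0$, we have $\Pi_\ell[u;1]=-\frac d{dt}\frac12\int\theta P_{\ell^2}\theta$. Its time integral is $\frac12\int\theta(0)P_{\ell^2}\theta(0)$, which tends to $\frac12$.

Finally, $f=(\partial_tv,0)$ has $L^1$ norm at most $C\sum_k(k+1)^{1-\alpha}$, which is finite for $\alpha>2$. In that case $u$ solves \eqref{E} with $p=0$. Since $\theta^2=\mathbf 1_{\{t<T_*\}}$, we get $\D=\frac12\mathcal L^3\otimes\delta_{T_*}$.
\end{proof}

\end{document}
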